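\documentclass{elsart}
\usepackage{amssymb,amsmath}
\def\Z{{\mathbb Z}}

\begin{document}
\begin{frontmatter}
\title{Zero-sum generalized Schur numbers in finite cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $r$ dividing $k$, let $S(k,r)$ be the least $N$ such that each coloring
of $\{1,\dots,N\}$ by residues modulo~$r$ admits a solution of
$x_1+\cdots+x_{k-1}=x_k$ whose $k$ colors add up to zero. The article proves
that $S(k,k)$ has order of magnitude~$k^2$, which answers a question of
Robertson. For $k\ge 2r$, the exact value of $S(k,r)$ is found for all
odd~$r$, and for all even $r$ outside a set of density zero. Formulas in this
range were known for prime~$r$ and for $r=4$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

By the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ}, among any $2r-1$
residues modulo~$r$ there are $r$ with sum zero. Many statements of Ramsey
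theory have counterparts of this kind, with a zero sum in place of a
monochromatic configuration. This article deals with the counterpart of
Schur's theorem.

Throughout, $k\ge3$ and $r\ge2$ are integers, $r$ divides~$k$, and $m=k-1$.
The additive group of integers modulo~$r$ is denoted by~$\Z_r$, and $[a,b]$
stands for an interval of integers. A {\em solution} is a list of positive
integers $x_1,\dots,x_m,x$, not necessarily distinct, such that
\[
x_1+\cdots+x_m=x.
\]
It is {\em zero-sum} for a coloring $\chi\colon[1,N]\to\Z_r$ if $x\le N$ and
$\chi(x_1)+\cdots+\chi(x_m)+\chi(x)=0$. The {\em zero-sum generalized Schur
number} $S(k,r)$ is the least $N$ for which every coloring has a zero-sum
solution. Monochromatic solutions are zero-sum, so $S(k,r)$ is finite by
Rado's theorem.

These numbers were introduced by Robertson~\cite{Robertson}, who proved that
$S(k,k)\ge2(k^2-k-1)$ for odd~$k$ and posed four questions. One of them, on
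colorings that use only the residues $0$ and~$1$, was answered by Robertson,
Roy and Sarkar~\cite{RRS}. Two more were answered by Metz~\cite{Metz}. For
$k\ge2r$, he showed that $S(k,r)=kr-r$ if $r$ is an odd prime, that
$S(k,4)=4k-5$, and that
\begin{equation}\label{metz}
kr-r-1\le S(k,r)\le kr-\sigma(r)-1
\end{equation}
for the other composite~$r$. Here $\sigma(r)$ is the sum of $p-1$ over the
prime factors $p$ of~$r$, counted with multiplicity, and $\sigma(1)=0$.
Robertson's fourth question asks whether $S(k,k)$ is of order~$k^2$. It is
recorded as unresolved in~\cite{Metz}.

Our main result, Theorem~\ref{main}, gives an affirmative answer:
\begin{quote}\em
There is an absolute constant $C$ such that $(k-1)^2\le S(k,k)\le Ck^2$ for
all $k\ge3$.
\end{quote}
The difficulty of the case $r=k$ is a shortage of variables. Exchanging one
pair of summands for another pair with the same total changes the sum of the
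colors. To reach all residues in this way may take $r-1$ pairs, and only about
half as many are available.

Section~\ref{Pre} contains the tools common to all~$r$, and
Section~\ref{Main} the proof of the main result. In Section~\ref{Exact} we
turn to $k\ge2r$ and determine $S(k,r)$ for every odd~$r$. We also show that
the upper bound in~(\ref{metz}) is the exact value for almost all~$r$.

\section{Preliminaries}\label{Pre}

It is convenient to work with a slightly larger class than the colorings
without zero-sum solutions. Call $\psi\colon[1,N]\to\Z_r$ {\em avoiding} if
there is a $\beta\in\Z_r$ such that
\[
\psi(x_1)+\cdots+\psi(x_m)+\psi(x)+\beta x\ne0
\]
for all solutions with $x\le N$. Three operations preserve this property:
\begin{itemize}
\item subtracting a function $x\mapsto ax+b$, which replaces $\beta$ by
$\beta+2a$;
\item multiplying by a unit of $\Z_r$;
\item passing to the {\em dilation} $x\mapsto\psi(Dx)$ on
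$[1,\lfloor N/D\rfloor]$, which replaces $\beta$ by~$D\beta$.
\end{itemize}

A {\em composition} is a list of positive integers, called its {\em parts}.
Its {\em total} is the sum of the parts, and its {\em weight} is the sum of
their colors. Let $A_u(y)$ be the set of weights of the compositions with $u$
parts and total~$y$; we put $A_0(0)=\{0\}$. For an avoiding coloring,
\begin{equation}\label{avoid}
-\psi(x)-\beta x\notin A_m(x)\qquad(m\le x\le N).
\end{equation}
In particular $A_m(x)\ne\Z_r$, and $-\psi(x)\notin A_m(x)$ whenever $r$
divides~$x$.

We need a well-known consequence of Kneser's theorem~\cite{Kneser}. The sum of
$j$ copies of a set~$B$ is denoted by~$jB$.

\begin{prop}\label{kneser}
Let $B\subseteq\Z_r$ be nonempty, and let $H$ be the subgroup generated by
$B-B$. Then $jB$ is a coset of~$H$ for some positive integer $j<2|H|/|B|$.
\end{prop}

\begin{pf}
Assume $0\in B$ and take $j=\lceil2|H|/|B|\rceil-1$. Let $K$ be the stabilizer
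of~$jB$. Kneser's theorem states that $|jB|\ge j|B+K|-(j-1)|K|$. If $jB\ne H$,
then $B\not\subseteq K$, so that $|K|\le|B+K|/2$. Hence
$|jB|\ge(j+1)|B|/2\ge|H|$, a contradiction. \qed
\end{pf}

The next statement passes from one subgroup to a larger one by exchanging
parts. This device goes back to the upper bounds of Metz~\cite{Metz}. We need
a version that starts from an arbitrary subgroup and keeps count of the parts
used.

\begin{prop}\label{chain}
Let $\psi$ be avoiding on $[1,N]$, let $H$ be a subgroup of~$\Z_r$, and let
$\psi(1),\dots,\psi(b+1)\in H$, where $b\in\{1,2\}$. Suppose that $A_u(y)$
contains a coset of~$H$, and that
\[
u+n+\lceil n/b\rceil<m,\qquad\text{where } n=r/|H|-1.
\]
Then there are subgroups $H=H_0\subset H_1\subset\cdots\subset H_t$, with
indices $q_i=[H_i:H_{i-1}]\ge2$, and integers $F_0=y+m-u,F_1,\dots,F_t$ with
the following properties. If $X_i$ is the least multiple of $r/|H_i|$ that is
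at least~$F_i$, then
\[
F_i\le F_{i-1}+(q_i-1)(X_{i-1}-1)\quad(1\le i\le t),\qquad X_t>N.
\]
\end{prop}

\begin{pf}
As long as $X_{i-1}\le N$, let $s_i$ be the least integer such that
$\psi(s_i)\notin H_{i-1}$. Let $H_i$ be generated by $H_{i-1}$ and
$\psi(s_i)$, and set $F_i=F_{i-1}+(q_i-1)(s_i-1)$. It suffices to show that if
$X_i\le N$, then $s_{i+1}$ exists and is at most~$X_i$. Indeed, the subgroups
increase strictly, so the process then ends with $X_t>N$.

Form compositions with $m$ parts as follows. The first $u$ parts have
total~$y$. For each $j\le i$, take $q_j-1$ parts, each equal to $s_j$ or to
$s_j-1$. There are at most $n$ of these altogether. Whenever one of them is
lowered to $s_j-1$, compensate by adding~$1$ to one of $\lceil n/b\rceil$
further parts, which start at~$1$ and stay in $[1,b+1]$. At least one part is
left. Make one of the remaining parts equal to $1+X_i-F_i$, and the rest equal
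to~$1$. All these compositions have total~$X_i$.

The compensating parts have colors in~$H$. The first $u$ parts supply a whole
coset of~$H$, and $\psi(s_j)-\psi(s_j-1)$ generates $H_j$ modulo~$H_{j-1}$.
Therefore $A_m(X_i)$ contains a coset of~$H_i$. If all colors on $[1,X_i]$
belonged to~$H_i$, this coset would be $H_i$ itself. It would then contain
$-\psi(X_i)-\beta X_i$, because $r/|H_i|$ divides~$X_i$. This
contradicts~(\ref{avoid}). \qed
\end{pf}

\begin{cor}\label{subgroup}
Let $r=k$, let $\psi$ be avoiding on $[1,N]$, and let $H$ be a subgroup of
order~$h$ containing $\psi(1),\dots,\psi(b+1)$, where $b\in\{1,2\}$. If
$A_u(y)$ contains a coset of~$H$ and $u+(1+1/b)k/h\le m$, then
$N<(k/h)(y+2k)$.
\end{cor}

\begin{pf}
Proposition~\ref{chain} applies. As $X_i<F_i+k$, we have
$F_i+k\le q_i(F_{i-1}+k)$. Hence $N<F_t+k\le(k/h)(F_0+k)\le(k/h)(y+2k)$. \qed
\end{pf}

\section{The main result}\label{Main}

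In this section $r=k$. We first treat the avoiding colorings that begin with a
long stretch of only two colors. The general case will be reduced to this one
by a bounded dilation.

In the next two lemmas, $\psi$ is an avoiding coloring of $[1,N]$, the element
$e\in\Z_k$ is nonzero, and $M\ge4$, $w\in[1,3]$ and $s\in[2,k]$ are integers
such that
\begin{equation}\label{setting}
\psi([1,M])\subseteq\{0,e\},\qquad \psi(w)=\psi(w+1),\qquad
\psi(s-1)=0,\qquad\psi(s)=e.
\end{equation}
The first lemma produces almost one new weight per part.

\begin{lem}\label{interval}
Let $v\ge1$, $u\ge2v+2$ and $y_u=(u-v-1)s+v+w$. If
$y_u\le y\le y_u+v(M-1)-u$, then $A_u(y)$ contains $ie$ for all
$i\in[v+1,u-v-1]$.
\end{lem}

\begin{pf}
Put $j=u-v-2$. Begin with $j$ parts equal to $s-1$, and with $v$ parts from
$[1,M]$ of total $y-j(s-1)-(s+w)$. This total lies in $[v+j,vM]$. So we can
perform $j$ moves, each of which raises one of the former parts to~$s$ and
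lowers one of the latter by~$1$. The number of parts of color~$e$ is at
most~$v$ initially and at least~$j$ at the end. Each move increases it by $0$,
$1$ or~$2$.

The last two parts are either $s-1,w+1$ or $s,w$. Both choices have total
$s+w$. They contain $c$ and $c+1$ parts of color~$e$ respectively, for some
$c\in\{0,1\}$. Hence every number in $[v+c,j+c+1]$ occurs as the number of
parts of color~$e$. This interval contains $[v+1,u-v-1]$. \qed
\end{pf}

Consequently a third color cannot appear early.

\begin{lem}\label{third}
Let $e=1$, and suppose that $\mu=\lceil4k/(M-1)\rceil+1$ satisfies
$\mu\le k/50$. Then $\psi(a)\in\{0,1\}$ for all $a$ with $5\mu a+2k^2\le N$.
\end{lem}

\begin{pf}
Apply Lemma~\ref{interval} with $v=\mu-1$. For $2\mu\le u\le m$ it gives,
modulo~$k$,
\begin{equation}\label{arc}
A_u(y)\supseteq[\mu,u-\mu]\qquad\text{whenever } y_u\le y\le y_u+3k.
\end{equation}
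Note that $y_u\le mk$ and $y_{m-n}=y_m-ns$. We use the following observation.
\begin{quote}\em
Suppose that two compositions have $n$ parts each, and that their totals are
at most $N-k^2$ and differ by at most~$3k$. Then the difference of their
weights is not represented by an integer $\delta$ with
$n+2\mu\le|\delta|\le k/2$.
\end{quote}
Indeed, suppose that it is. Let $T$ be the larger total and $x=T+y_{m-n}\le N$.
By~(\ref{arc}), each of the two compositions can be completed to $m$ parts
with total~$x$ so as to yield all weights outside a block of $n+2\mu$
consecutive residues. The two blocks differ by a translation by~$\delta$, so
they are disjoint. Then $A_m(x)=\Z_k$, contrary to~(\ref{avoid}).

Now let $a$ be the least integer with $\psi(a)\notin\{0,1\}$, and assume that
$5\mu a+2k^2\le N$. Represent $\psi(a)-\psi(a-1)$ by an integer~$t$ with
$|t|\le k/2$.

If $|t|\ge2$, set $n=\lceil2\mu/(|t|-1)\rceil\le2\mu$. Then $n|t|\ge n+2\mu$.
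Also $n|t|\le k/2$. This is clear for $n=1$, while for $n\ge2$ we have
$|t|\le2\mu$ and $n|t|\le4\mu+|t|\le6\mu$. So $n$ copies of~$a$ and $n$ copies
of~$a-1$ contradict the observation. It follows that $|t|\le1$, and $\psi(a)$
is represented by an integer $c\in\{-1,2\}$.

Next, set $n=5\mu$. Let $X$ and $Y$ be the least multiples of~$k$ such that
$X\ge y_m$ and $Y\ge na+y_{m-n}$. By~(\ref{arc}),
\[
A_m(X)\supseteq[\mu,m-\mu],\qquad A_m(Y)\supseteq nc+[\mu,m-n-\mu].
\]
As $k$ divides $X$ and~$Y$, condition~(\ref{avoid}) yields integers
$\xi,\eta$ with
\[
\psi(X)=\xi,\quad|\xi|\le\mu,\qquad
-\psi(Y)=nc-\eta,\quad-\mu\le\eta\le n+\mu.
\]
Compare the compositions $(X,a,\dots,a)$ and $(Y,s,\dots,s)$, with $n+1$ parts
each. Both totals lie in $[na+y_m,na+y_m+k-1]$, so they are at most
$5\mu a+k^2\le N-k^2$. The difference of the weights is represented by
\[
\delta=(2c-1)n+\xi-\eta.
\]
We have $8\mu\le\delta\le17\mu$ if $c=2$, and $-22\mu\le\delta\le-13\mu$ if
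$c=-1$. In both cases $(n+1)+2\mu\le|\delta|\le k/2$, which contradicts the
observation again. \qed
\end{pf}

\begin{prop}\label{twocolors}
Let $k\ge1000$, and let $\psi\colon[1,N]\to\Z_k$ be an avoiding coloring with
at most two colors on $[1,802]$. Then $N<200k^2$.
\end{prop}

\begin{pf}
Suppose that $N\ge200k^2$. Two of the colors $\psi(2),\psi(3),\psi(4)$ are
equal. If $\psi(2)=\psi(4)$, pass to the dilation by~$2$. So we may assume
instead that $N\ge100k^2$, that there are at most two colors on $[1,401]$, and
that $\psi(w)=\psi(w+1)$ for some $w\le3$. Subtract a constant to get
$\psi(1)=0$.

Let $s$ be the least integer with $\psi(s)\ne0$, and let $e=\psi(s)$. Such an
integer exists and $s\le k$. For if $\psi(2)=0$, then the solution
$1+\cdots+1+2=k$ shows that $\psi(k)\ne0$. Thus (\ref{setting}) holds with
$M=401$.

We claim that $e$ generates~$\Z_k$. Otherwise it generates a subgroup~$H$ of
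order $h\in[2,k/2]$. Take $v=\lceil h/10\rceil$ and $u=h+2v+1\le1.2h+3$. By
Lemma~\ref{interval}, $A_u(y_u)\supseteq H$, and $y_u\le uk\le3hk$. By
convexity in~$h$,
\[
u+\frac{3k}{2h}\le1.2h+3+\frac{3k}{2h}\le\frac{3k}4+6\le m.
\]
Corollary~\ref{subgroup} with $b=2$ gives $N<4k^2$, which is false. The claim
follows, and after multiplying by a unit we may assume that $e=1$.

Now apply Lemma~\ref{third} twice. For $M=401$ we have $\mu\le k/50$, so only
the colors $0$ and~$1$ occur on $[1,4k+1]$. Then we can take $M=4k+1$, for
which $\mu=2$. Hence only the colors $0$ and~$1$ occur on $[1,9k^2]$.

The last step is a forcing argument of the kind customary for two-color Schur
numbers (see~\cite{BB}). Since $\psi$ is avoiding, no solution with $k\mid x$
is monochromatic. Call the color of $w$ and $w+1$ red and the other color
blue, and put $K=wk$. The number $K$ is a sum of $m$ parts from $\{w,w+1\}$,
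and also a sum of $m-1$ such parts. Therefore $K$ is blue, and within
$[1,9k^2]$, if $iK$ is red then $(i+1)K$ is blue.

Being the sum of $m$ copies of~$K$, the number $mK$ is red. So $(m+1)K$ is
blue. It is the sum of $2K$ and $m-1$ copies of~$K$, hence $2K$ is red and
$3K$ is blue. But
\[
(3m-2)K=mK+(m-1)\cdot2K=K+(m-1)\cdot3K
\]
is then a sum of $m$ red numbers and also a sum of $m$ blue numbers. As
$(3m-2)K\le9k^2$, one of these two solutions is monochromatic, a
contradiction. \qed
\end{pf}

It remains to find a bounded dilation to which Proposition~\ref{twocolors}
applies. For this we locate a long progression on which the coloring is
affine. Van der Waerden's theorem~\cite{vdW} is used much as in the proof by
Richomme, Saari and Zamboni~\cite{RSZ} that words of bounded abelian
complexity contain abelian powers.

\begin{thm}\label{main}
There is an absolute constant $C$ such that
\[
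(k-1)^2\le S(k,k)\le Ck^2\qquad\text{for all } k\ge3.
\]
\end{thm}

\begin{pf}
The lower bound is classical. Color $[1,m-1]$ by~$0$ and $[m,m^2-1]$ by~$1$. A
zero-sum solution would be monochromatic, and there is no such solution.

For the upper bound, use van der Waerden's theorem to fix $W$ such that each
partition of $[1,W]$ into $7^{42}$ classes has a class containing an
arithmetic progression with $8021$ terms. As every $S(k,k)$ is finite, we may
suppose that $k$ is large in terms of~$W$. Assume that $\psi$ is an avoiding
coloring of $[1,N]$ with $N=200Wk^2$. Subtracting an affine function, let
$\psi(1)=\psi(2)=0$. We note the following.
\begin{quote}\em
If $h\ge3$, $u\le3h/4+1$ and $y\le uW$, then $A_u(y)$ contains no coset of a
subgroup of order~$h$.
\end{quote}
Indeed, $3h/4+1+2k/h\le m$ for $3\le h\le k$, by convexity in~$h$. Since
$y\le2hW$, such a coset would give $N<2kW+2k^2/3$ by
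Corollary~\ref{subgroup} with $b=1$.

Consider the set $T=A_3(2W+1)$. Suppose that $|T|\ge8$, and let $T-T$ generate
a subgroup of order~$h$. By Proposition~\ref{kneser}, $jT$ is a coset of this
subgroup for some $j<h/4$. But $jT\subseteq A_{3j}(j(2W+1))$, which
contradicts the note. Hence $|T|\le7$, and $T-T$ has at most $42$ nonzero
elements.

For each nonzero $\delta\in T-T$, choose a homomorphism
$f_\delta\colon\Z_k\to{\mathbb R}/\Z$ such that $f_\delta(\delta)$ is at
distance at least $1/3$ from~$0$. Divide ${\mathbb R}/\Z$ into seven equal
arcs, and classify the integers $a\in[1,W]$ according to the arcs containing
the points $f_\delta(\psi(a))$. Some class contains a progression
$a_i=a_0+iD$, $0\le i\le8020$. The second differences
\[
\psi(a_{i-1})+\psi(a_{i+1})-2\psi(a_i)
\]
belong to $T-T$, because the pairs $a_{i-1},a_{i+1}$ and $a_i,a_i$ can both be
completed by the part $2W+1-2a_i$. Each $f_\delta$ maps these second
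differences to within $2/7<1/3$ of~$0$. So they all vanish, and
$\psi(a_i)=\psi(a_0)+i\alpha$ for some $\alpha\in\Z_k$.

The coloring $\varphi(x)=\psi(Dx)-\alpha x$ is avoiding on $[1,200k^2]$. By
Proposition~\ref{twocolors}, the set $B=\varphi([1,802])$ has at least three
elements. Let $B-B$ generate a subgroup of order $h\ge3$. By
Proposition~\ref{kneser}, $jB$ is a coset of this subgroup for some $j<2h/3$.
Put $v=\lceil j/10\rceil$ and $u=j+v\le3h/4+1$.

Given any $z_1,\dots,z_j\in[1,802]$, we can choose $i_1,\dots,i_v\in[0,8020]$
so that
\[
(z_1-1)+\cdots+(z_j-1)+i_1+\cdots+i_v=8020v.
\]
The composition $(Dz_1,\dots,Dz_j,a_{i_1},\dots,a_{i_v})$ has a total
$y\le uW$ that does not depend on these choices. Its weight under~$\psi$
equals $\varphi(z_1)+\cdots+\varphi(z_j)$ plus a constant. Thus $A_u(y)$
contains a translate of~$jB$, which contradicts the note once more. Hence
$S(k,k)\le200Wk^2$ for all large~$k$. \qed
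\end{pf}

The constant obtained is enormous, and the best constant is not determined
here. Robertson's lower bound for odd~$k$ shows that it is at least~$2$.

\section{The numbers $S(k,r)$ for $k\ge2r$}\label{Exact}

Call a divisor $Q$ of~$r$ {\em large} if $Q>\sigma(r/Q)+1$, and define
\[
\Delta(r)=\min\{\,Q+\sigma(r/Q): Q\text{ is a large divisor of }r\,\}.
\]
The function $\sigma$ is completely additive and satisfies $\sigma(q)\le q-1$.
Since $r$ itself is a large divisor, $\sigma(r)+1\le\Delta(r)\le r$.

We begin with a construction. As in the lower bounds of Metz~\cite{Metz}, the
color of~$x$ is selected from a permitted set that grows with~$x$. Here the
permitted sets fill a chain of subgroups one after another.

\begin{prop}\label{lower}
If $Q$ is an odd large divisor of~$r$, then
$S(k,r)\ge kr-Q-\sigma(r/Q)$.
\end{prop}

\begin{pf}
Write $h=r/Q$ as a product of primes $q_1\cdots q_{t-1}$, and let $q_t=Q$. Put
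$h_0=1$, $h_i=q_1\cdots q_i$ and $e_i=r/h_i$. Each $z\in\Z_r$ has a unique
expansion $z=\sum j_ie_i$ with digits $0\le j_i<q_i$. The top digit~$j_t$ is
the class of~$z$ modulo~$Q$. Define
\[
\nu(z)=\sum j_ih_{i-1},\qquad\tau(z)=\sum j_i,\qquad
\gamma(z)=\sum j_i(h_{i-1}k-1)=k\nu(z)-\tau(z).
\]
The map $\nu$ enumerates $\Z_r$ by $0,\dots,r-1$. When $\nu$ grows by~$1$, the
digit sum $\tau$ grows by at most~$1$. So $\gamma$ increases with~$\nu$, and
its maximum is $k(r-1)-\sigma(h)-(Q-1)$.

The function $\gamma$ is subadditive. Indeed, consider any representation
$z=\sum j_ie_i$ with $j_i\ge0$. Replacing $q_i$ copies of~$e_i$ by one copy
of~$e_{i-1}$, or deleting them if $i=1$, preserves~$z$ and lowers
$\sum j_i(h_{i-1}k-1)$. Hence $\gamma(z)$ is the minimum of this sum over all
representations.

Let $N=kr-Q-\sigma(h)-1$ and $B(y)=\{z:\gamma(z)\le y\}$. Choose an
integer~$a$ with $2a\equiv1\pmod Q$. We claim that for each $x\in[m,N]$ there
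is a $\psi(x)\in B(x-1)$ such that
\begin{equation}\label{choice}
-2ax-\psi(x)\notin B(x-m).
\end{equation}
Granting this, put $\psi(x)=0$ for $x<m$, and let $\chi(x)=ax+\psi(x)$. For
any solution, subadditivity gives $\sum\psi(x_i)\in B(x-m)$. The sum of its
colors is $\sum\psi(x_i)+\psi(x)+2ax$, which is nonzero by~(\ref{choice}).
Thus $S(k,r)>N$, as required.

Suppose that the claim fails for some~$x$. Then
$-2ax-B(x-1)\subseteq B(x-m)\subseteq B(x-1)$. So $B(x-m)$ and $B(x-1)$ are
the same set~$B$, and $B$ is invariant under the reflection
$z\mapsto-2ax-z$. Also $0\in B$, and $B\ne\Z_r$ because $x-m<\max\gamma$. Let
$z$ be the last element of~$B$ in the enumeration, and $z'$ its successor. The
inequalities $\gamma(z)\le x-m$ and $x\le\gamma(z')$ mean that
\[
x=k\nu(z')-w,\qquad\text{where }\ \tau(z')\le w\le\tau(z)+1.
\]
Let $j$ be the top digit of~$z'$. Then $\tau(z')\ge\max(j,1)$. Moreover
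$\tau(z)\le j+\sigma(h)-1$, since either $z$ has top digit $j-1$, or its lower
digits are not all maximal. Therefore
\begin{equation}\label{w}
\max(j,1)\le w\le j+\sigma(h).
\end{equation}
On the classes modulo~$Q$, the reflection acts as $y\mapsto w-y$. If $j=0$,
then $B$ lies in the class~$0$, and so $w\equiv0\pmod Q$. If $j\ge1$, then the
classes contained in~$B$ are precisely $0,\dots,j-1$. They form a proper arc,
and its invariance forces $w\equiv j-1\pmod Q$. Since $\sigma(h)+1<Q$, both
congruences are excluded by~(\ref{w}). \qed
\end{pf}

\begin{thm}\label{exact}
Let $k\ge2r$. Then $S(k,r)\le kr-\Delta(r)$. Equality holds if the minimum
defining $\Delta(r)$ is attained at an odd divisor. In particular,
\[
S(k,r)=kr-\Delta(r)\qquad\text{for all odd } r.
\]
\end{thm}

\begin{pf}
In view of Proposition~\ref{lower}, only the upper bound is needed. Suppose
that $\psi$ is avoiding on $[1,N]$, where $N=kr-\Delta(r)$, and let
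$\psi(1)=\psi(2)=0$. As $2(r-1)<m$, Proposition~\ref{chain} applies with
$H=\{0\}$, $u=y=0$ and $b=1$. In its notation, put
\[
h_i=|H_i|,\qquad R_i=r/h_i,\qquad d_i=h_ik-F_i,\qquad
E_i=R_i\lfloor d_i/R_i\rfloor.
\]
Then $X_i=h_ik-E_i$, $d_0=1$ and
\begin{equation}\label{rec}
d_i\ge d_{i-1}+(q_i-1)(E_{i-1}+1).
\end{equation}
By induction $E_i\ge0$ and $d_i\ge\sigma(h_i)+1$. From
$h_tk\ge X_t>N\ge kr/2$ we infer that $h_t=r$ and $X_t=kr-d_t$. So a
contradiction will follow from $d_t\ge\Delta(r)$, which we now prove.

Let $i$ be the least index with $d_i\ge R_i$. It exists since $R_t=1$, and
$i\ge1$. Write $h=h_{i-1}$, $p=q_i$, $Q=R_i$ and $E=E_i$, so that $r=hpQ$ and
$E\ge Q$. The integer $p$ need not be prime. As $\sigma(h)+1\le d_{i-1}<pQ$,
the divisor $pQ$ is large. Also
\begin{equation}\label{di}
\sigma(h)+p\le d_i\le E+Q-1.
\end{equation}
By~(\ref{rec}), $d_j\ge q_jE_{j-1}$. The right-hand side is a multiple
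of~$R_j$, hence $E_j\ge q_jE_{j-1}$. Summing~(\ref{rec}) over the indices
greater than~$i$ now gives $d_t\ge d_i+(Q-1)E+\sigma(Q)$. Consequently
\begin{equation}\label{dt}
d_t\ge\sigma(hQ)+p+(Q-1)E.
\end{equation}

If $E\ge p$, then (\ref{dt}) yields $d_t\ge\sigma(h)+pQ\ge\Delta(r)$. If $p$
is a large divisor, it yields $d_t\ge\sigma(hQ)+p\ge\Delta(r)$. There remains
the case
\[
Q\le E<p\le\sigma(hQ)+1.
\]
Here $\sigma(h)\ge p-1-\sigma(Q)\ge p-Q>0$, so $h$ has a prime divisor~$\ell$.
Write $p-1=E+z$ with $z\ge0$. By~(\ref{di}), $\ell-1\le\sigma(h)\le Q-2-z$.
Thus $\sigma(hQ)+1\le2Q-2<\ell p$, which shows that $\ell p$ is a large
divisor. Furthermore,
\[
(\ell-1)(p-1)\le(Q-2-z)(E+z)\le(Q-2)E.
\]
Together with~(\ref{dt}), this implies
\[
\Delta(r)\le\ell p+\sigma(hQ/\ell)=\sigma(hQ)+p+(\ell-1)(p-1)\le d_t.
\]
The proof is complete. \qed
\end{pf}

\begin{cor}\label{almostall}
Let $k\ge2r$. If the greatest prime factor $P$ of~$r$ is odd and
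$P>\sigma(r/P)+1$, then
\[
S(k,r)=kr-\sigma(r)-1.
\]
The integers $r$ with this property have natural density~$1$.
\end{cor}

\begin{pf}
The divisor $P$ is odd and large, and $P+\sigma(r/P)=\sigma(r)+1$ is the least
possible value of~$\Delta(r)$. So Theorem~\ref{exact} gives the formula.

For the density, consider a composite $r\le X$ without the stated property,
and let $P'$ be the greatest prime factor of~$r/P$. Then
$P'\le P\le P'\log_2X$. Fix $\varepsilon>0$. By Mertens' estimate for the sum
of the reciprocals of the primes, the number of such $r$ with
$P>X^\varepsilon$ is $O_\varepsilon(X\log\log X/\log X)$. By Dickman's
theorem, the limiting proportion of the integers $r\le X$ with
$P\le X^\varepsilon$ tends to zero with~$\varepsilon$. \qed
\end{pf}

For example, let $k\ge2r$, let $q$ be an odd prime, and let $p<q$ be a prime.
Then
\[
S(k,r)=
\begin{cases}
kr-p-q+1&\text{if } r=pq,\\
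kr-q^2&\text{if } r=q^2,\\
kr-q^2-q+1&\text{if } r=q^3.
\end{cases}
\]
In the last two cases the upper bound in~(\ref{metz}) is not attained.

The parity condition in Theorem~\ref{exact} cannot be dropped, since
$\Delta(4)=4$ whereas $S(k,4)=4k-5$. The exact value is left undetermined for
a set of even~$r$ of density zero, which includes the higher powers of~$2$.

\end{document}
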